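\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}:\ }

\newtheorem{theor}{Theorem}[section]
\newtheorem*{theor*}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\title[Low degree hardness on arbitrary trees]{Low degree hardness for broadcasting on arbitrary trees, below and at the Kesten--Stigum threshold}
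\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In broadcasting on trees, a Markov chain runs down a rooted tree and the root must be inferred from the leaves. Huang and Mossel showed that, strictly below the Kesten--Stigum threshold and under a growth condition at every vertex, a polynomial of the $N$ leaves needs degree $N^{\Omega(1)}$ to correlate with the root.

We prove a bound for every finite tree and every ergodic chain: the squared correlation of a degree $D$ polynomial with the root is at most $CD^\gamma$ times a capacity of the tree, where $C$ and $\gamma$ do not depend on the tree. For reversible chains, degree one already achieves this capacity. The bound removes the growth condition, gives degree $N^{\Omega(1)}$ on Galton--Watson trees, and identifies the exact exponential rate of decay. For reversible chains it also applies at the threshold.

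The polynomial factor is necessary. For the ferromagnetic Potts model with $q\ge5$ states on the $d$-ary tree of depth $\ell$, at or slightly below the threshold, the degree needed for reconstruction is $\exp(\Theta(\log \ell+(1-d\lambda^2)\ell))$. At the threshold this is $(\log N)^{\Theta(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Broadcasting on Trees.}
The root of a tree receives a random state, and each other vertex draws its state from that of its parent using a transition matrix $M$. An observer sees the leaves and estimates the root. Let $\lambda$ be the second largest modulus of an eigenvalue of $M$. On the $d$-ary tree, linear statistics of the leaves succeed when $d\lambda^2>1$ \cite{KS}. The equation $d\lambda^2=1$ defines the \emph{Kesten--Stigum} (KS) threshold. For many chains, nonlinear estimators such as Belief Propagation also succeed below it \cite{Mos,MP,Sly}.

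\smallskip
\paragraph{\bf Low-Degree Estimators.}
Koehler and Mossel \cite{KM} asked how large the degree of such an estimator must be, and proved a lower bound $N^{\Omega(1)}$ when $\lambda=0$. Here $N$ is the number of leaves. Huang and Mossel treated the whole range $d\lambda^2<1$, first with the bound $\Omega(\log N)$ \cite{HM24} and then with $N^{\Omega(1)}$ \cite{HM25}. The latter is, to our knowledge, the strongest earlier result. It concerns trees of depth $\ell$ in which \emph{every} vertex has at most $Rd^n$ descendants at distance $n$, for every $n$. It bounds the squared correlation by $e^{-c\ell}$ for degrees up to $\exp(c\ell/(1+\log R))$, where $c=c(M,d)>0$.

\smallskip
\paragraph{\bf Our Contribution.}
We prove one inequality that requires no assumption on the tree.

\begin{theor*}[Informal]
On any finite tree, the squared correlation between the root and a degree $D$ polynomial of the leaves is at most $\mathrm{poly}(D)$ times a capacity of the tree. For a reversible chain, degree $D$ improves on degree one by a factor of at most $\mathrm{poly}(D)$.
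\end{theor*}

This strengthens the main theorem of \cite{HM25} in four ways.
\begin{enumerate}
\item Below the threshold, only the number of leaves needs to be controlled. For example, a surviving Poisson Galton--Watson tree has $R\gtrsim \ell/\log\ell$, so \cite{HM25} rules out degree $N^{o(1)}$ there. We rule out degree $N^{\Omega(1)}$.
\item The decay rate is exact. On the $d$-ary tree with $0<d\lambda^2<1$, the best squared correlation at degree $N^{o(1)}$ is $(d\lambda^2)^{(1+o(1))\ell}$.
\item The threshold $d\lambda^2=1$ is included. There we rule out degree $(\log N)^c$ for reversible chains, and, by a variant of the argument, bounded degree for all ergodic chains.
\item The bound has the right order near the threshold. For Potts models with $q\geq5$ we construct estimators that match it, up to a constant factor in the logarithm of the degree.
\end{enumerate}
We do not determine the best exponent in $\mathrm{poly}(D)$.

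\subsection{Additional Background}
For the binary symmetric channel, Evans, Kenyon, Peres and Schulman \cite{EKPS} bounded the reconstruction advantage from below by an electrical conductance. Pemantle and Peres \cite{PP} proved that reconstruction for this channel is equivalent to positive capacity. A recent preprint \cite{OAI} gives a criterion for the ferromagnetic four-state Potts model in terms of a different, $L^3$, capacity. These results concern unrestricted estimators. No criterion based only on $\lambda$ and the tree can hold for unrestricted estimators and general chains, since reconstruction can be possible with $\lambda=0$ \cite{Mos,MP}.

Janson and Mossel \cite{JM} showed that the KS threshold governs reconstruction from very noisy leaves. Sly \cite{Sly} showed that Potts models with $q\ge5$ are reconstructible slightly below the threshold, using an expansion whose second order term has the sign of $q-4$. For the low-degree method in general, see \cite{Wein}.

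\subsection{Definitions and Main Results}
Let $T$ be a finite tree with root $\rho$. Its leaves, which form the set $L$, are the vertices without children. They may lie at different depths. We write $|v|$ for the depth of $v$, $T_v$ for the subtree rooted at $v$, and $L_v$ for the leaves of $T_v$.

Let $M$ be an ergodic (irreducible and aperiodic) transition matrix on $[q]$, $q\ge2$, with stationary law $\pi$. The broadcasting process $X$ has the law
\[
\PP[X=x]=\pi(x_\rho)\prod_{v\ne\rho}M_{x_{p(v)}x_v},
\]
where $p(v)$ is the parent of $v$.

\begin{defi}
A function of $x_L$ has (Efron--Stein) \emph{degree} at most $D$ if it is a sum of functions of at most $D$ coordinates each. For $D\ge1$, let
\[
\Corr_D^2(T):=\sup\left\{\frac{\var \E[f(X_L)\mid X_\rho]}{\var f(X_L)}\;:\;\deg f\le D,\ \var f(X_L)>0\right\}.
\]
\end{defi}

\begin{defi}
For $\theta\in(0,1)$, the \emph{energy} of a probability measure $\mu$ on $L$ is
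\[
\sum_{v\in T}\theta^{-2|v|}\mu(L_v)^2 .
\]
The \emph{capacity} $\Capa_\theta(T)$ is the reciprocal of the least energy. We call $\theta\in(0,1)$ \emph{admissible} if $\theta>\lambda$, or if $\theta=\lambda$ and $M$ is reversible.
\end{defi}

\begin{theor}\label{thm:main}
Let $M$ be ergodic and let $\theta$ be admissible. There are $C,\gamma>0$, depending only on $M$ and $\theta$, such that for every finite rooted tree $T$ and every $D\ge1$,
\[
\Corr_D^2(T)\le C D^{\gamma}\Capa_\theta(T).
\]
If $\lambda>0$, then also $\Corr_1^2(T)\ge\Capa_\lambda(T)$.
\end{theor}

The lower bound is the classical weighted linear estimator of \cite{EKPS,MP}, included for comparison. The upper bound is the new statement.

\begin{cor}\label{cor:main}
Let $M,\theta,C,\gamma$ be as in Theorem \ref{thm:main}, and let $d\ge1$. In {\rm(a)} and {\rm(b)}, suppose that all $N$ leaves of $T$ have depth $\ell$.
\begin{enumerate}
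\item[(a)] We have $\Corr_D^2(T)\le CD^\gamma N\theta^{2\ell}$. Consequently, if $d\lambda^2<1$, there are $c,C'>0$ depending only on $M$ and $d$ such that
\[
\Corr_D^2(T)\le C'e^{-c\ell}\qquad\text{whenever } N\le e^{c\ell}d^\ell\text{ and }D\le e^{c\ell}.
\]
\item[(b)] Suppose $M$ is reversible, $\theta=\lambda$ and $d\lambda^2=1$. If $T$ has at most $Rd^n$ vertices at depth $n$ for each $n$, then $\Corr_D^2(T)\le CRD^\gamma/(\ell+1)$.
\item[(c)] Let $T$ consist of generation $\ell$ of a Galton--Watson tree with mean offspring $d$, together with all ancestors of that generation. Set $\Corr_D^2(T)=0$ if the generation is empty. Then
\[
\E\Corr_D^2(T)\le CD^\gamma\Big(\sum_{n=0}^{\ell}(d\theta^2)^{-n}\Big)^{-1}.
\]
\end{enumerate}
\end{cor}

In (c) the polynomial may depend on the tree, and no higher moment of the offspring law is needed. For chains that are not reversible, we obtain a qualitative statement at the threshold.

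\begin{theor}\label{thm:crit}
Let $M$ be ergodic, and fix $d,R,D\ge1$ with $d\lambda^2\le1$. Consider trees with all leaves at depth $\ell$, in which every vertex has at most $Rd^n$ descendants at distance $n$, for every $n$. Then $\Corr^2_D(T)\to0$ as $\ell\to\infty$, uniformly over these trees.
\end{theor}

Our last result shows that $D^\gamma$ in Theorem \ref{thm:main} cannot be replaced by $D^{o(1)}$.

\begin{theor}\label{thm:potts}
Fix integers $q\ge5$ and $d\ge2$. There are $\varepsilon,c,C>0$, depending only on $q$ and $d$, with the following property. Let $M_{ab}=\lambda\mathbf 1_{a=b}+(1-\lambda)/q$, where $\lambda>0$ and $1-\varepsilon\le d\lambda^2\le1$. Let $T$ be the $d$-ary tree of depth $\ell\geq 1$, and put
\[
\Lambda:=\log(\ell+1)+(1-d\lambda^2)\ell .
\]
Then $\Corr_D^2(T)\le Ce^{-\Lambda/4}$ if $D\le e^{c\Lambda}$, and $\Corr_D^2(T)\ge c$ if $D\ge e^{C\Lambda}$.
\end{theor}

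\subsection{Proof Overview}
To each vertex $u$ we attach a number $s_u(D)$, the best signal-to-noise ratio of a degree $D$ polynomial of $X_{L_u}$. The noise is measured separately for each value of $X_u$. We show that passing from $D$ to $2D+1$ costs a constant factor.

\smallskip
\paragraph{\bf Linearization.}
Let $A$ be a layer at a fixed distance below $u$, and let $f$ have degree $2D+1$. A monomial of $f$ has degree above $D$ in at most one of the subtrees rooted in $A$. We deduce that $\E[f\mid X_A]$ is close to a sum of functions of single coordinates. The relative squared error has order
\[
\Big(\sum_{v\in A}s_v(2D+1)\Big)\Big(\sum_{v\in A}s_v(D)\Big).
\]
The key point is that one of the two factors involves the lower degree.

\smallskip
\paragraph{\bf Comparison with capacity.}
For linear functions, the noise on the edges turns a ratio $s$ into $s/(1+c_0s)$, as for resistors in series. This lowers $s$ by about $c_0s^2$. If our target bound at degree $2D+1$ is a large multiple of the known bound at degree $D$, this quadratic gain absorbs the linearization error. The argument never uses a gap between $d\lambda^2$ and $1$.

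\smallskip
\paragraph{\bf Comparison to prior works.}
Doubling the degree, using the fact that at most one subtree carries more than half of it, is the strategy of \cite{HM25}. That paper also projects onto low degree polynomials under each value of a vertex in order to reduce to degree one. Its induction controls conditional inner products of all pairs of polynomials, through a global decomposition of $f$. We control only conditional means, one block of layers at a time.

The quantity $s_u(D)$ is a degree-restricted variant of the discrepancy of Janson and Mossel \cite{JM}. The functions in Lemma \ref{lem:rep} are low-degree likelihood ratios in the sense of \cite{HS,Wein}. The comparison of a concave recursion with a capacity follows Pemantle and Peres \cite{PP}. The estimator for Theorem \ref{thm:potts} realizes Sly's second order gain \cite{Sly}, and collects it over many layers while doubling the degree only once.

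\section{Notation, Parameters, and the Inductive Step}\label{sec:setup}

Fix an ergodic $M$ and an admissible $\theta$, and let $\pi_*=\min_a\pi(a)$. Unless stated otherwise, constants depend only on $M$ and $\theta$.

\subsection{The chain}
For $g\in\R^q$ let $\osc g=\max g-\min g$, and define
\[
\|g\|:=\sup_{n\ge0}\theta^{-n}\osc(M^ng),\qquad
\cE(g):=\var_\pi g-\var_\pi(Mg)=\sum_a\pi(a)\var_{M(a,\cdot)}g .
\]
Admissibility gives a constant $B$ with $\osc(M^ng)\le B\theta^n\osc g$ for all $n$ and $g$. Thus $\|\cdot\|$ and $\sqrt{\cE}$ are seminorms that vanish on constants, and
\begin{equation}\label{eq:norm}
\sqrt{\cE(g)}\le\sqrt{\var_\pi g}\le\osc g\le\|g\|\le B\osc g,\qquad \|Mg\|\le\theta\|g\|.
\end{equation}
Choose $r\ge1$ such that $M^n_{ab}\ge\pi(b)/2$ for all $n\ge r$ and all $a,b$, and such that $\var_\pi(M^rg)\le\frac12\var_\pi g$ for all $g$. By telescoping, $\sum_{i<r}\cE(M^ig)\ge\frac12\var_\pi g$. Hence, for a constant $C_0$ depending only on $B$ and $\pi_*$,
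\begin{equation}\label{eq:obs}
\|g\|^2\le C_0\sum_{i=0}^{r-1}\cE(M^ig).
\end{equation}

\subsection{Signal-to-noise ratios}
Let $\cT_u(D)$ be the space of functions of $x_{L_u}$ of degree at most $D$. We write $\PP_{u,a}$, $\E_{u,a}$ and $\var_{u,a}$ for the process on $T_u$ started from $X_u=a$. The vector $\E_uf\in\R^q$ is $a\mapsto\E_{u,a}f$.

\begin{defi}
Let $s_{u,a}(D)$ be the least $s\in[0,\infty)$ such that
\[
\|\E_uf\|^2\le s\,\var_{u,a}f\qquad\text{for all }f\in\cT_u(D),
\]
or $\infty$ if there is no such $s$. Put $s_u(D):=\sum_a\pi(a)s_{u,a}(D)$.
\end{defi}

These numbers are nondecreasing in $D$, and $s_u(0)=0$.

\begin{lemma}\label{lem:rep}
Suppose $s_v(D)<\infty$, and let $a,b\in[q]$. There is $\xi\in\cT_v(D)$ with $\E_{v,a}\xi=0$ and $\E_{v,a}\xi^2\le s_v(D)/\pi_*$ such that
\[
\E_{v,b}h=\E_{v,a}[(1+\xi)h]\qquad\text{for all }h\in\cT_v(D).
\]
\end{lemma}
\begin{proof}
On $\cT_v(D)$ we have $|\E_{v,b}h-\E_{v,a}h|^2\le s_{v,a}(D)\,\E_{v,a}h^2$. So $\E_{v,b}-\E_{v,a}$ is a well defined functional on the image of $\cT_v(D)$ in $L^2(\PP_{v,a})$, with squared norm at most $s_{v,a}(D)\le s_v(D)/\pi_*$. Let $\xi$ represent it. Taking $h=1$ shows that $\xi$ has mean zero.
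\end{proof}

We call $\xi$ a \emph{degree $D$ tilt from $a$ to $b$} at $v$. When $a=b$ we take $\xi=0$.

\subsection{Blocks}
Let $A_n(u)$ be the set of descendants of $u$ at distance $n$. Call $u$ \emph{$n$-full} if no leaf of $T_u$ is at distance less than $n$ from $u$. In that case the sets $L_v$, for $v\in A:=A_n(u)$, partition $L_u$. For any $x\in[q]^A$, let $\E_{A,x}$ and $\var_{A,x}$ refer to the product measure $\bigotimes_{v\in A}\PP_{v,x_v}$.

A set of at most $2D+1$ leaves meets at most one $L_v$ in more than $D$ points. Expanding in indicator functions gives the following fact.
\begin{quote}
$(\ast)$ Every $f\in\cT_u(2D+1)$ is a sum of products $\prod_{v\in A}h_v$, where $h_v\in\cT_v(2D+1)$ for all $v$, and $h_v\in\cT_v(D)$ for all but at most one $v$.
\end{quote}

\subsection{The inductive step}
Proposition \ref{prop:linear} will fix a constant $c_0\in(0,1]$. Define
\[
\Phi(s):=\frac{s}{1+c_0s},\qquad \Phi(\infty):=\frac1{c_0},\qquad \kappa_u:=\Capa_\theta(T_u),
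\]
where depths in $T_u$ are measured from $u$. The function $\Phi$ is increasing and concave, and
\begin{equation}\label{eq:Phi}
\min(s,1)\le2\Phi(s),\qquad\qquad s\le2\Phi(s)\ \text{ if }\Phi(s)\le\tfrac12 .
\end{equation}

\begin{theor}\label{thm:step}
There is $\Gamma=\Gamma(M,\theta)\ge2$ such that the following holds for every finite tree, every integer $D\ge0$ and every $K\ge1$. If $\Phi(s_u(D))\le K\kappa_u$ for all $u$, then $\Phi(s_u(2D+1))\le\Gamma K\kappa_u$ for all $u$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:step}]
Starting from $s_u(0)=0$, we get $\Phi(s_\rho(2^n-1))\le\Gamma^n\kappa_\rho$ for all $n$. If $s_\rho(D)<\infty$ and $f\in\cT_\rho(D)$, then
\[
\sqrt{\var\E[f\mid X_\rho]}\le\|\E_\rho f\|\le\sum_a\pi(a)\sqrt{s_{\rho,a}(D)\var_{\rho,a}f}\le\sqrt{s_\rho(D)\var f}.
\]
So in all cases $\Corr_D^2(T)\le\min(s_\rho(D),1)\le2\Phi(s_\rho(D))$. Taking $n=\lfloor\log_2D\rfloor+1$ proves the upper bound, with $C=2\Gamma$ and $\gamma=\log_2\Gamma$.

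For the lower bound, take a possibly complex eigenfunction $M\varphi=\zeta\varphi$ with $|\zeta|=\lambda$, $\E_\pi\varphi=0$ and $\E_\pi|\varphi|^2=1$. Let $\mu$ minimize the energy with parameter $\lambda$, and put
\[
f=\sum_{v\in L}\mu(v)\zeta^{-|v|}\varphi(X_v)
=\varphi(X_\rho)+\sum_{w\ne\rho}\mu(L_w)\zeta^{-|w|}\big(\varphi(X_w)-\zeta\varphi(X_{p(w)})\big).
\]
The terms on the right are orthogonal, and each bracket has second moment $1-\lambda^2$. Hence $\E|f|^2\le1/\Capa_\lambda(T)$, while $\E[f\mid X_\rho]=\varphi(X_\rho)$. Applying the definition of $\Corr_1^2$ to the real and imaginary parts of $f$ gives $1\le\Corr_1^2(T)\,\E|f|^2$.
\end{proof}

\paragraph{\bf Organization of the paper.}
Part I (Section \ref{sec:linear}) treats linear functions on a block. Part II (Section \ref{sec:nonlinear}) reduces polynomials to such functions. Section \ref{sec:step} proves Theorem \ref{thm:step}. Sections \ref{sec:cons} and \ref{sec:potts} prove the remaining results.

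\section{\bf Part I: Linear Functions on a Block}\label{sec:linear}

Let $u$ be $n$-full and $A=A_n(u)$. A function $F$ on $[q]^A$ is \emph{linear} if $F(x)=\sum_{v\in A}F_v(x_v)$. We use the notation $\E_uF$ and $\var_{u,a}F$ for the random variable $F(X_A)$, so that $\E_uF=M^n\sum_vF_v$.

\begin{defi}
A concave function $\psi:[0,\infty)^A\to[0,\infty)$ is a \emph{block bound} for $(u,A)$ if
\[
\|\E_uF\|^2\le\psi(t)\Big(\sum_{v\in A}\nu_v+\var_{u,a}F\Big)
\]
for all $a\in[q]$, all linear $F=\sum_vF_v$, and all $t,\nu\in[0,\infty)^A$ with $\|F_v\|^2\le t_v\nu_v$ for every $v$.
\end{defi}

The two results of this part are the following. Neither restricts the size of $A$.

\begin{prop}\label{prop:linear}
There are constants $k\ge1$ and $c_0\in(0,1]$ such that, for every $k$-full vertex $u$, the function $\psi(t)=\theta^{2k}\sum_v\Phi(t_v)$ is a block bound for $(u,A_k(u))$.
\end{prop}

\begin{lemma}\label{lem:point}
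For every $J$ there is a constant $C(J)$ with the following property. Let $u$ be $2r$-full, $A=A_{2r}(u)$, and let $F$ be a linear function that depends on at most $J$ coordinates. Then $F(y)^2\le C(J)\,\E_{u,a}F^2$ for all $a\in[q]$ and all $y$ with $\PP[X_A=y]>0$.
\end{lemma}

Both proofs use one decomposition. For $w\in A_i(u)$ with $0\le i\le n$, let
\[
g_w:=M^{n-i}\sum_{v\in A\cap T_w}F_v .
\]
Then $F(X_A)=g_u(X_u)+\sum_{w\ne u}\big(g_w(X_w)-Mg_w(X_{p(w)})\big)$. The terms of the sum are martingale differences when vertices are revealed in order of depth. Therefore
\begin{equation}\label{eq:var}
\var F=\var_\pi g_u+\sum_{w\ne u}\cE(g_w),\qquad
\var_{u,a}F\ge\frac12\sum_{i=r+1}^{n}\ \sum_{w\in A_i(u)}\cE(g_w).
\end{equation}
The inequality holds because, for $i>r$, the law of $X_{p(w)}$ under $\PP_{u,a}$ is at least $\pi/2$.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We treat the two kinds of admissible $\theta$ separately.

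\step{Case 1: $\theta=\lambda$ and $M$ is reversible}
Take $k=r+1$. Here $\cE(g)\ge(1-\lambda^2)\var_\pi g$, so \eqref{eq:var} gives $\var_{u,a}F\ge c_0\sum_v\|F_v\|^2$ for a constant $c_0\in(0,1]$. The assumption $\|F_v\|^2\le t_v\nu_v$ is equivalent to $\|F_v\|^2\le\Phi(t_v)(\nu_v+c_0\|F_v\|^2)$. By Cauchy--Schwarz,
\[
\|\E_uF\|^2\le\theta^{2k}\Big(\sum_v\|F_v\|\Big)^2\le\theta^{2k}\Big(\sum_v\Phi(t_v)\Big)\Big(\sum_v\nu_v+\var_{u,a}F\Big).
\]

\step{Case 2: $\theta>\lambda$}
Take $c_0=1$, and let $k\ge2r$ be chosen below. Put
\[
H=\{v\in A:t_v>1\},\qquad h=\sum_{v\in H}F_v\in\R^q,\qquad \beta=\sum_{v\notin H}\|F_v\|\le\sum_{v\notin H}\sqrt{t_v\nu_v}.
\]
For $0\le i<r$, let $H_i\subseteq A_{k-i}(u)$ be the set of $i$th ancestors of vertices in $H$. The vector $\sum_{w\in H_i}g_w$ equals $M^ih$ plus the sum of $M^iF_v$ over some vertices $v\notin H$. Since $|H_i|\le|H|$ and $k-i>r$, \eqref{eq:norm} and \eqref{eq:var} give
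\[
\sqrt{\cE(M^ih)}\le\sum_{w\in H_i}\sqrt{\cE(g_w)}+\beta\le\sqrt{2|H|\var_{u,a}F}+\beta .
\]
Now use $\|\sum_vF_v\|\le\|h\|+\beta$, then \eqref{eq:obs}, then Cauchy--Schwarz. With $C$ independent of $k$,
\[
\Big\|\sum_vF_v\Big\|^2\le C\Big(\sqrt{|H|\var_{u,a}F}+\beta\Big)^2
\le C\Big(\sum_v\min(t_v,1)\Big)\Big(\sum_v\nu_v+\var_{u,a}F\Big).
\]
Modulo constants, $M$ has spectral radius $\lambda<\theta$. So we can choose $k$ with $\|M^kg\|^2\le\theta^{2k}\|g\|^2/(2C)$ for all $g$. The claim follows from \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
We first show that $\E_{u,a}F^2=0$ implies $F(y)=0$. By \eqref{eq:var}, in this case $\cE(g_w)=0$ for every $w$ at distance more than $r$ from $u$. Let $w$ be at distance at most $r$, and put $h=\sum_{v\in A\cap T_w}F_v$. For $0\le i<r$, the vector $M^ih$ is a sum of vectors $g_{w'}$ with $w'\in A_{2r-i}(u)$. Hence $\cE(M^ih)=0$. By \eqref{eq:obs}, $h$ is constant, and so is $g_w$.

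The identity in \eqref{eq:var} now gives $\var F=0$. Thus $F(X_A)$ is almost surely constant under the stationary law. The constant is $0$ because $\pi(a)>0$.

Let $H$ be the set of coordinates on which $F$ depends. On the finite dimensional space of linear functions of $x_H$, we have shown that evaluation at $y_H$ vanishes on the kernel of the seminorm $(\E_{u,a}F^2)^{1/2}$. It is therefore bounded by a multiple of this seminorm. The multiple depends only on $a$, on $y_H$, and on the shape of the subtree spanned by $u$ and $H$. Given $r$ and $J$, there are finitely many possibilities.
\end{proof}

\section{\bf Part II: From Degree \texorpdfstring{$D$}{D} to Degree \texorpdfstring{$2D+1$}{2D+1}}\label{sec:nonlinear}

Fix $D\ge0$, and abbreviate
\[
s_v=s_v(D),\qquad s'_v=s_v(2D+1),\qquad s'_{v,a}=s_{v,a}(2D+1).
\]
This part proves two propositions. The first is the recursion.

\begin{prop}\label{prop:rec}
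Let $u$ be $n$-full, and let $\psi$ be a block bound for $(u,A)$, where $A=A_n(u)$. Suppose $s'_v<\infty$ for all $v\in A$. Put $\Psi=\psi((s'_v)_{v\in A})$ and
\[
\eta=\Big(\frac1{\pi_*}\sum_{v\in A}s'_v\Big)\Big(\exp\Big(\frac1{\pi_*}\sum_{v\in A}s_v\Big)-1\Big).
\]
Then $s'_u\le\Psi+\eta\,(8B^2+2\Psi)$.
\end{prop}

The ratios $s'_v$ are infinite at the leaves, and they can be infinite elsewhere when $M$ has zero entries. The second proposition supplies the finiteness needed to use the recursion.

\begin{prop}\label{prop:apriori}
For every $J$ there is a constant $C_1(J)$ with the following property. If $u$ is $2r$-full, and $A=A_{2r}(u)$ satisfies
\[
\sum_{v\in A}s_v\le J\qquad\text{and}\qquad\sum_{v\in A}\min(s'_v,1)\le J,
\]
then $s'_u\le C_1(J)$.
\end{prop}

In both proofs we take $f\in\cT_u(2D+1)$ and write $G(x):=\E_{A,x}f$ for $x\in[q]^A$. By the Markov property,
\begin{equation}\label{eq:total}
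\E_uf=\E_uG,\qquad \var_{u,a}f=\E_{u,a}\big[\var_{A,X_A}f\big]+\var_{u,a}G .
\end{equation}

\subsection{Linearization}
Fix $x\in[q]^A$. For $v\in A$, let $f_v\in\cT_v(2D+1)$ be obtained from $f$ by integrating out each $X_{L_w}$, $w\in A\setminus\{v\}$, under $\PP_{w,x_w}$. Define
\begin{gather*}
f_*=f-G(x)-\sum_{v}\big(f_v-G(x)\big),\qquad \nu_v=\var_{v,x_v}f_v,\qquad\nu_*=\E_{A,x}f_*^2,\\
G_x(y)=G(x)+\sum_v\big(\E_{v,y_v}f_v-G(x)\big).
\end{gather*}
The function $G_x$ is linear in $y$. Independence of the subtrees gives
\begin{equation}\label{eq:hoeffding}
\var_{A,x}f=\sum_v\nu_v+\nu_* .
\end{equation}

\begin{lemma}\label{lem:lin}
Under the assumptions of Proposition \ref{prop:rec}, $|G(y)-G_x(y)|^2\le\eta\,\nu_*$ for every $y\in[q]^A$.
\end{lemma}
\begin{proof}
For each $v\in A$, let $\alpha_v$ be a degree $D$ tilt from $x_v$ to $y_v$, and let $\alpha_v+\beta_v$ be a degree $2D+1$ tilt from $x_v$ to $y_v$. Under $\PP_{v,x_v}$, the function $\beta_v$ is orthogonal to $\cT_v(D)$. In particular $1,\alpha_v,\beta_v$ are pairwise orthogonal. By $(\ast)$,
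\[
G(y)=\E_{A,x}\Big[f\prod_{v\in A}(1+\alpha_v+\beta_v)\Big].
\]
Expand the product. Terms containing two or more of the $\beta_v$ contribute zero, again by $(\ast)$. Terms containing at most one factor other than $1$ contribute exactly $G_x(y)$. Let $W$ be the sum of the remaining terms, so that $G(y)-G_x(y)=\E_{A,x}[fW]$.

The terms of $W$ are pairwise orthogonal. Each is the product of one factor $\alpha_v$ or $\beta_v$ with a nonempty product of factors $\alpha_w$. Therefore
\[
\E_{A,x}W^2\le\Big(\sum_v\E_{v,x_v}(\alpha_v+\beta_v)^2\Big)\Big(\prod_w\big(1+\E_{w,x_w}\alpha_w^2\big)-1\Big)\le\eta .
\]
Each term of $W$ has mean zero factors in at least two subtrees. So $W$ is orthogonal to every function of a single subtree, and $\E_{A,x}[fW]=\E_{A,x}[f_*W]$. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rec}}
\begin{proof}
Fix $a\in[q]$.

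\step{A fixed configuration}
Fix $x\in[q]^A$ as above, and let $\psi_x=\psi((s'_{v,x_v})_{v\in A})$. By definition, $\|\E_vf_v\|^2\le s'_{v,x_v}\nu_v$. So the block bound applies to $G_x$ with $t_v=s'_{v,x_v}$. Lemma \ref{lem:lin} gives
\[
\|\E_uG-\E_uG_x\|\le2B\sqrt{\eta\nu_*},\qquad \sqrt{\var_{u,a}G_x}\le\sqrt{\var_{u,a}G}+\sqrt{\eta\nu_*}.
\]
Combining these, and then using Cauchy--Schwarz and \eqref{eq:hoeffding}, we obtain
\begin{align*}
\|\E_uf\|&\le\sqrt{\psi_x}\Big(\sum_v\nu_v+\var_{u,a}G\Big)^{1/2}+\big(2B+\sqrt{\psi_x}\big)\sqrt{\eta\nu_*}\\
&\le\big(\psi_x+\eta(8B^2+2\psi_x)\big)^{1/2}\big(\var_{A,x}f+\var_{u,a}G\big)^{1/2}.
\end{align*}

\step{Averaging}
The left side does not depend on $x$. Average over $x$ with the law of $X_A$ under $\PP_{u,a}$, and apply Cauchy--Schwarz and \eqref{eq:total}. Since $f$ was arbitrary,
\[
s'_{u,a}\le(1+2\eta)\,\E_{u,a}\psi_{X_A}+8B^2\eta .
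\]
Now average over $a\sim\pi$. Each $X_v$ then has law $\pi$, so $\E s'_{v,X_v}=s'_v$. Concavity gives $\E\psi_{X_A}\le\Psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
\begin{proof}
Let $H=\{v\in A:s'_v>1\}$, so that $|H|\le J$. Fix $a\in[q]$, and fix $y$ with $\PP[X_A=y]>0$. For $v\in A$ and $b\in[q]$, let $\xi_{v,b}$ be a tilt from $b$ to $y_v$ at $v$. We take it of degree $D$ if $v\in H$, and of degree $2D+1$ otherwise. Define
\[
F(x):=\E_{A,x}\Big[f\prod_{v\in A}(1+\xi_{v,x_v})\Big].
\]
Since $\xi_{v,y_v}=0$, we have $F(y)=G(y)$.

If $f=\prod_vh_v$ is a product as in $(\ast)$, then $F(x)=\prod_v\E_{v,x_v}[(1+\xi_{v,x_v})h_v]$. The factor at $v$ equals the constant $\E_{v,y_v}h_v$, unless $v\in H$ and $h_v\notin\cT_v(D)$. This exception occurs for at most one $v$. Hence, for every $f\in\cT_u(2D+1)$, the function $F$ is linear and depends only on $x_H$.

By Cauchy--Schwarz and Lemma \ref{lem:rep}, $F(x)^2\le e^{2J/\pi_*}\E_{A,x}f^2$ for every $x$. Lemma \ref{lem:point} now gives
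\[
G(y)^2=F(y)^2\le C(J)\,\E_{u,a}F^2\le C(J)e^{2J/\pi_*}\E_{u,a}f^2 .
\]
Each $\E_{u,b}f$ is an average of such values $G(y)$. Subtracting a constant from $f$ so that $\E_{u,a}f=0$, we conclude that $s'_{u,a}\le4B^2C(J)e^{2J/\pi_*}$.
\end{proof}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

We need one property of capacity. Let $b_n=\sum_{i=0}^{n-1}\theta^{-2i}$.

\begin{lemma}\label{lem:cap}
If $\kappa_u\le1/(2b_n)$, then $u$ is $n$-full and
\[
\theta^{2n}\sum_{v\in A_n(u)}\kappa_v\le\kappa_u(1+2b_n\kappa_u)\le2\kappa_u .
\]
\end{lemma}
\begin{proof}
A point mass on a leaf at distance less than $n$ has energy at most $b_n$. Since $1/\kappa_u\geq 2b_n$, there is no such leaf. Let $\sigma=\sum_{v\in A_n(u)}\kappa_v$, and let $\mu_v$ minimize the energy in $T_v$. Consider the measure $\sum_v(\kappa_v/\sigma)\mu_v$. The layers at distance less than $n$ contribute at most $b_n$ to its energy, and the others contribute $\theta^{-2n}/\sigma$. Thus $1/\kappa_u\le b_n+\theta^{-2n}/\sigma$. This gives $\theta^{2n}\sigma\le\kappa_u/(1-b_n\kappa_u)$, and the claim follows.
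\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
We use induction from the leaves upward. Fix $u$, assume $\Phi(s'_v)\le\Gamma K\kappa_v$ for all proper descendants $v$ of $u$, and put $z=\Gamma K\kappa_u$. We must show $\Phi(s'_u)\le z$. Since $\Phi\le1/c_0$, we may assume $z<1/c_0$. All lower bounds imposed on $\Gamma$ below depend only on $M$ and $\theta$, as do the constants $J,C_1,C_2,C_3$.

\step{Sums over descendants}
We have $\kappa_u\le z/\Gamma\le1/(c_0\Gamma)$. For large $\Gamma$, Lemma \ref{lem:cap} therefore applies with $n=k$ and with $n=k+2r$. For these $n$,
\begin{equation}\label{eq:sums}
\sum_{v\in A_n(u)}\Phi(s'_v)\le2\theta^{-2n}z,\qquad \sum_{v\in A_n(u)}\Phi(s_v)\le2\theta^{-2n}z/\Gamma .
\end{equation}
For large $\Gamma$ the last bound is at most $1/2$. Then \eqref{eq:Phi} yields
\begin{equation}\label{eq:low}
\sum_{v\in A_n(u)}s_v\le4\theta^{-2n}z/\Gamma\le1 .
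\end{equation}

\step{Finiteness}
Let $A=A_k(u)$ and $J=4\theta^{-2(k+2r)}/c_0$. Each $v\in A$ is $2r$-full, and $A_{2r}(v)\subseteq A_{k+2r}(u)$. By \eqref{eq:Phi}, \eqref{eq:sums} and \eqref{eq:low}, Proposition \ref{prop:apriori} applies at $v$. It gives $s'_v\le C_1:=C_1(J)$. Hence $s'_v\le(1+C_1)\Phi(s'_v)$, and
\[
\sum_{v\in A}s'_v\le2(1+C_1)\theta^{-2k}z .
\]
Together with \eqref{eq:low}, this bounds the quantity $\eta$ of Proposition \ref{prop:rec} by $C_2z^2/\Gamma$.

\step{Closing the induction}
Use the block bound of Proposition \ref{prop:linear}. By Lemma \ref{lem:cap},
\[
\Psi=\theta^{2k}\sum_{v\in A}\Phi(s'_v)\le z(1+2b_k\kappa_u)\le z+2b_kz^2/\Gamma,
\]
and also $\Psi\le2z\le2/c_0$. Proposition \ref{prop:rec} now gives $s'_u\le z+C_3z^2/\Gamma$. If $\Gamma\ge C_3/c_0$, then
\[
\Phi(s'_u)\le\Phi(z+c_0z^2)=\frac{z(1+c_0z)}{1+c_0z+c_0^2z^2}\le z. \qedhere
\]
\end{proof}

\begin{rem}\label{rem:unif}
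Consider the Potts chain of Theorem \ref{thm:potts}, with $q$ fixed and $\theta=\lambda$ in a compact subset of $(0,1)$. Then $\Gamma$ can be chosen independently of $\lambda$. Indeed, $B=1$ and $\pi_*=1/q$, and $r,k,c_0$ can be chosen uniformly. In Lemma \ref{lem:point} one can take $C(J)=(q/(1-\lambda))^J$, because every value of at most $J$ coordinates has probability at least $((1-\lambda)/q)^J$. The other constants in the proof are built from these and from $\theta^{-1}$.
\end{rem}

\section{Proofs of Corollary \ref{cor:main} and Theorem \ref{thm:crit}}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $N_n$ be the number of vertices at depth $n$, and let $w_0,\dots,w_\ell\ge0$ sum to $1$. Every probability measure $\mu$ on $L$ satisfies $\sum_vw_{|v|}\mu(L_v)=1$. By Cauchy--Schwarz, this gives the Nash-Williams bound
\begin{equation}\label{eq:NW}
\Capa_\theta(T)\le\sum_{n=0}^\ell w_n^2\theta^{2n}N_n .
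\end{equation}
Taking $w_\ell=1$ proves the first claim in (a). For the second, choose $\theta>\lambda$ with $d\theta^2<1$, and let $c=-\log(d\theta^2)/(\gamma+2)$. For (b), take $w_n=1/(\ell+1)$. For (c), take $w_n$ proportional to $(d\theta^2)^{-n}$ and use $\E N_n\le d^n$.
\end{proof}

On the $d$-ary tree, the last choice of weights is matched by the uniform measure, so
\begin{equation}\label{eq:dary}
\Capa_\theta(T)^{-1}=\sum_{n=0}^\ell(d\theta^2)^{-n}.
\end{equation}
Suppose $0<d\lambda^2<1$ and $1\le D=e^{o(\ell)}$. Applying Theorem \ref{thm:main} with each fixed $\theta>\lambda$ then gives $\Corr_D^2(T)=(d\lambda^2)^{(1+o(1))\ell}$, as claimed in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Fix any $\theta\in(\lambda,1)$. In this proof constants may also depend on $d$ and $R$.

\step{A constant block bound}
We claim that, for $n\ge2r+q$ and every $n$-full $u$, the constant function $\psi=C/n$ is a block bound for $(u,A_n(u))$. Given a linear $F$, put $h_j=d^{-(n-j)/2}M^j\sum_vF_v$. Then $h_{j+1}=\sqrt d\,Mh_j$ and $h_n=\E_uF$. Since $|A_i(u)|\le Rd^i$, Cauchy--Schwarz gives
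\[
\cE(h_{n-i})=d^{-i}\,\cE\Big(\sum_{w\in A_i(u)}g_w\Big)\le R\sum_{w\in A_i(u)}\cE(g_w).
\]
By \eqref{eq:var}, $\sum_{j<n-r}\cE(h_j)\le2R\var_{u,a}F$. Apply \eqref{eq:obs} to $h_j$ for $j\le n-2r$, and use $\|h_{j+1}\|\le\sqrt d\,\|h_j\|$ for the last $2r$ indices. This yields
\begin{equation}\label{eq:hsum}
\sum_{j=0}^n\|h_j\|^2\le C\var_{u,a}F .
\end{equation}

Let $\zeta_1,\dots,\zeta_{q-1}$ be the eigenvalues, with multiplicity, of $\sqrt d\,M$ acting modulo constants. They satisfy $|\zeta_i|\le1$. With $m=\lfloor n/(q-1)\rfloor$, consider
\[
z^{n-m(q-1)}\prod_{i=1}^{q-1}\Big(z^m-\frac1m\sum_{j=1}^m\zeta_i^{\,j}z^{m-j}\Big)=:z^n-\sum_{j<n}a_jz^j .
\]
The $i$th factor vanishes at $\zeta_i$. By Cayley--Hamilton, $h_n=\sum_{j<n}\mathrm{Re}(a_j)h_j$ modulo constants. In each factor, the non-leading coefficients have $\ell^1$ norm at most $1$ and $\ell^2$ norm at most $m^{-1/2}$. Young's convolution inequality then gives $\sum_j|a_j|^2\le4^q/m$. The claim follows from Cauchy--Schwarz and \eqref{eq:hsum}.

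\step{Induction on the degree}
Let $\sigma_\ell(D)$ be the supremum of $s_\rho(D)$ over the trees of depth $\ell$ in the statement. The growth condition passes to subtrees, and $\sigma_\ell(0)=0$. Suppose $\sigma_\ell(D)\to0$ for some $D$. Proposition \ref{prop:apriori}, with $J=Rd^{2r}$, shows that $\sigma_\ell(2D+1)\le C_1(J)$ for all large $\ell$.

Fix $n$, and apply Proposition \ref{prop:rec} at the root with $\psi=C/n$. As $\ell\to\infty$ we have $\eta\to0$, so $\limsup_\ell\sigma_\ell(2D+1)\le C/n$. Since $n$ is arbitrary, $\sigma_\ell(2D+1)\to0$. Hence $\sigma_\ell(D)\to0$ for every $D$. Finally, $\Corr_D^2(T)\le s_\rho(D)$, as shown in Section \ref{sec:setup}.
\end{proof}

\section{Proof of Theorem \ref{thm:potts}}\label{sec:potts}

Write $\tau=d\lambda^2\le1$ and $\delta=(d-1)/d$. We assume $\tau\ge0.999$. Constants in this section depend only on $q$ and $d$.

By \eqref{eq:dary}, $\Capa_\lambda(T)^{-1}\ge\max(\ell+1,e^{(1-\tau)\ell})\ge e^{\Lambda/2}$. The first assertion of Theorem \ref{thm:potts} therefore follows from Theorem \ref{thm:main} and Remark \ref{rem:unif}, for any $c\le1/(4\gamma)$. It remains to construct an estimator.

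\subsection{Vector valued estimators}
Let $\cH=\{g\in\R^q:\sum_bg(b)=0\}$, with inner product $\langle g,h\rangle=\frac1q\sum_bg(b)h(b)$ and norm $|\cdot|$. Put $\phi_a=q\mathbf 1_a-1\in\cH$. Define a bilinear product on $\cH$ by $g*h=gh-\langle g,h\rangle$, where $gh$ is the pointwise product. Any orthonormal basis $(\chi_i)$ of $\cH$ has $\sum_i\chi_i(b)^2=q-1$ for each $b$. A direct computation gives
\begin{equation}\label{eq:star}
\phi_a*\phi_a=(q-2)\phi_a,\qquad\sum_{i,j}|\chi_i*\chi_j|^2=(q-1)(q-2).
\end{equation}
For $\cH$-valued random vectors, let $[Y,Y']=\E\langle Y,Y'\rangle/(q-1)$ and $[Y]=[Y,Y]$.

\begin{defi}
An \emph{estimator of height $h$} is an $\cH$-valued function $Z$ of the leaves of the $d$-ary tree of depth $h$ that commutes with permutations of $[q]$ and satisfies $\E[Z\mid X_\rho]=\phi_{X_\rho}$. Its \emph{degree} is the largest degree of a coordinate, and its \emph{cost} is $[Z]$.
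\end{defi}

By permutation symmetry, $\E[Z\otimes Z]=[Z]\,I$ as an operator on $\cH$. For a unit vector $\chi$, the function $\langle Z,\chi\rangle$ has variance $[Z]$, and its conditional mean $\chi(X_\rho)$ has variance $1$. So an estimator of height $\ell$ and degree at most $D$ gives
\begin{equation}\label{eq:cost}
\Corr_D^2(T)\ge1/[Z].
\end{equation}

We use a superscript $(i)$ for the copy of a function evaluated on the $i$th subtree of the root. Given $X_\rho=a$, the copies $Z^{(1)},\dots,Z^{(d)}$ of an estimator are independent, with mean $\lambda\phi_a$. Hence the \emph{linear step} $Z\mapsto(d\lambda)^{-1}\sum_iZ^{(i)}$ raises the height by one, does not raise the degree, and changes the cost to $[Z]/\tau+\delta$. The next lemma shows that one doubling of the degree more than repays the cost of many linear steps.

\begin{lemma}\label{lem:window}
There is $t=t(q,d)\in(0,1/10]$ with the following property. Suppose $V\ge t^{-2}$ and $(1-\tau)V\le t$. If there is an estimator of height $h$, degree at most $D$ and cost at most $V$, then there is one of height $h+\lceil tV\rceil$, degree at most $2D$ and cost at most $(1-t/10)V$.
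\end{lemma}

\begin{proof}
The implied constants below do not depend on $t$. Let $m=\lceil tV\rceil$. Then $m=tV(1+O(t))$ and $\tau^{-m}=1+O(t^2)$. Let $Z_0$ be the given estimator and $U_0=0$. For $0\le n<m$ define, at height $h+n+1$,
\begin{gather*}
Z_{n+1}=\frac1{d\lambda}\sum_iZ_n^{(i)},\qquad
Q_{n+1}=\frac{1}{\binom d2\lambda^2(q-2)}\sum_{i<j}Z_n^{(i)}*Z_n^{(j)},\\
U_{n+1}=Q_{n+1}+\frac1{d\lambda}\sum_iU_n^{(i)}.
\end{gather*}
All of these commute with permutations. By \eqref{eq:star}, the conditional means of $Z_n$, $Q_n$ and $U_n$ given the root state $a$ are $\phi_a$, $\phi_a$ and $n\phi_a$. Their degrees are at most $D$, $2D$ and $2D$. Put
\[
\omega=\binom d2\lambda^4(q-2)=\tfrac12\tau^2\delta(q-2).
\]
Since $q\ge5$, $\delta\ge1/2$ and $\tau\ge0.999$, we have $\omega-\delta\ge1/5$.

\step{Second moments of $Z_n$}
The costs $V_n=[Z_n]$ satisfy $V_{n+1}=V_n/\tau+\delta$. Therefore
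\begin{equation}\label{eq:Vn}
V_n\le\tau^{-m}(V+\delta m)=V\big(1+\delta t+O(t^2)\big)\qquad(n\le m).
\end{equation}
Let $S_n(a)$ be the conditional expectation of $Z_n\otimes Z_n$ given that its root has state $a$. If instead the parent of that root has state $a$, the conditional expectation is $S'_n(a)=\lambda S_n(a)+(1-\lambda)V_nI$. Thus $S_{n+1}(a)=S'_n(a)/\tau+\delta\,\phi_a\otimes\phi_a$.

Let $e_n$ be the maximum over $a$ of the operator norm of $S_n(a)-V_nI$. Then $e_0\le qV$ and $e_{n+1}\le(\lambda/\tau)e_n+q$. As $\lambda/\tau=(d\tau)^{-1/2}\le3/4$, we get
\begin{equation}\label{eq:en}
e_n=O(V),\qquad\sum_{n<m}(e_n+1)=O(V).
\end{equation}

\step{Moments involving $Q_{n+1}$}
We claim that
\begin{equation}\label{eq:Q}
\begin{gathered}
{[Q_{n+1}]}=V_n^2/\omega+O\big(V(e_n+1)\big),\\
[Z_{n+1},Q_{n+1}]=O(e_n+1),\qquad
[U_n^{(i)},Q_{n+1}]=O\big(\sqrt{V[U_n]}\big).
\end{gathered}
\end{equation}
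Condition on $X_\rho=a$. The copies $Z_n^{(i)}$ are independent, with mean $\lambda\phi_a$ and second moment $S'_n(a)=V_nI+O(e_n)$.

For the first estimate, \eqref{eq:star} gives $[Z_n^{(i)}*Z_n^{(j)}]=(q-2)V_n^2+O(Ve_n)$. The inner product of two distinct summands of $Q_{n+1}$ involves at most one copy twice, so its mean is $O(V)$.

For the second, $[Z_n^{(l)},Z_n^{(i)}*Z_n^{(j)}]=O(1)$ if $l\notin\{i,j\}$. If $l\in\{i,j\}$, the conditional mean is a fixed bilinear function of $S'_n(a)$ and $\lambda\phi_a$. The contribution of $V_nI$ vanishes on averaging over $a$, because $\sum_a\phi_a=0$. What remains is $O(e_n)$.

For the third, condition also on the $i$th subtree. This replaces every other copy in $Q_{n+1}$ by $\lambda\phi_a$, leaving a vector with second moment $O(V)$. Cauchy--Schwarz gives the estimate.

\step{Moments of $U_m$}
By \eqref{eq:Q},
\[
[Z_{n+1},U_{n+1}]=[Z_n,U_n]/\tau+\delta n+O(e_n+1).
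\]
With \eqref{eq:en} and $V\ge t^{-2}$, this gives $[Z_m,U_m]=O(m^2+V)=O(t^2V^2)$. Similarly,
\[
[U_{n+1}]=[U_n]/\tau+\delta n^2+[Q_{n+1}]+O\big(\sqrt{V[U_n]}\big).
\]
Use $2\sqrt{V[U_n]}\le\sqrt t\,V^2+[U_n]/(\sqrt t\,V)$, together with \eqref{eq:Vn} and \eqref{eq:Q}, to get
\[
[U_{n+1}]\le\Big(\frac1\tau+O\Big(\frac1{\sqrt t\,V}\Big)\Big)[U_n]+\big(1+O(\sqrt t)\big)\frac{V^2}\omega+O\big(V(e_n+1)\big).
\]
The $m$th power of the coefficient of $[U_n]$ is $1+O(\sqrt t)$. By \eqref{eq:en}, the last terms sum to $O(V^2)=O(t^2V^3)$. Hence $[U_m]\le(1+O(\sqrt t))\,tV^3/\omega$.

\step{Combining the two}
The function
\[
Y=\frac{Z_m+(\omega/V)U_m}{1+\omega m/V}
\]
is an estimator of height $h+m$ and degree at most $2D$. By the estimates above,
\[
[Y]\le V\,\frac{1+\delta t+\omega t+O(t^{3/2})}{(1+\omega t)^2}=V\big(1-(\omega-\delta)t+O(t^{3/2})\big).
\]
Since $\omega-\delta\ge1/5$, this is at most $(1-t/10)V$ when $t$ is small enough.
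\end{proof}

\subsection{Iterating the construction}
\begin{proof}[Proof of the second assertion of Theorem \ref{thm:potts}]
Take $t$ from Lemma \ref{lem:window}, and let $\varepsilon=t^3$. Define
\[
W_0=t^{-2},\qquad W_{i+1}=\min\Big\{\frac{W_i}{1-t/10},\ \frac t{1-\tau}\Big\},\qquad m_i=\lceil tW_i\rceil,
\]
where $t/0=\infty$. Since $1-\tau\le t^3$, the sequence $(W_i)$ is nondecreasing, and each $W_i$ is a valid choice of $V$ in Lemma \ref{lem:window}.

Let $n\ge0$ be maximal with $m_1+\dots+m_n\le\ell$, and put $h=\ell-m_1-\dots-m_n$. Then $h\le tW_{n+1}\le2tW_n$ and $(1-\tau)h\le t^2$. At height $0$, the estimator $\phi_{X_\rho}$ has degree $1$ and cost $1$. After $h$ linear steps, its cost is at most
\[
\tau^{-h}(1+h)\le2(1+2tW_n)\le W_n .
\]
Now apply Lemma \ref{lem:window} with $V=W_n,W_{n-1},\dots,W_1$ in turn. This is possible because $(1-t/10)W_i\le W_{i-1}$. We obtain an estimator of height $\ell$, degree at most $2^n$ and cost at most $W_0$. By \eqref{eq:cost}, $\Corr^2_{2^n}(T)\ge t^2$.

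It remains to bound $n$. An index $1\le i\le n$ with $W_i<t/(1-\tau)$ satisfies $W_0(1-t/10)^{-i}=W_i\le\ell/t$. There are $O(\log(\ell+1))$ such indices. Every other index has $m_i\ge t^2/(1-\tau)$, so there are at most $(1-\tau)\ell/t^2$ of those. Thus $n=O(\Lambda)$, as required.
\end{proof}

\end{document}
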